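# Fluctuations of maximum-energy records in the Random Energy Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the highest energy $E_{\max}(t)$ visited up to time $t$ by the Metropolis dynamics of the $N$-spin Random Energy Model, after a quench from infinite temperature. Its leading order was predicted heuristically by Hartarsky, Baity-Jesi, Ravasio, Billoire and Biroli. We prove one formula, valid at all times and temperatures, whose error is only $O(\ln N)$. We then identify the fluctuations, which are of order one. They are logistic at subexponential times, follow a Mittag-Leffler law during exponential aging, and are Gumbel in equilibrium. During aging we locate the record explicitly up to a bounded error. We also show that the logarithm of the time of the first record has Gaussian fluctuations.

## 1 Introduction

At low temperature a glass relaxes by crossing energy barriers. In mean-field models the barriers grow with the number $N$ of spins. This activated dynamics is therefore only seen at times which grow very fast with $N$, and little about it can be computed exactly.

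The usual guide to this regime is Bouchaud's trap model [2]. Its predictions for aging have been proved in Derrida's Random Energy Model (REM) [3], first for random hopping dynamics [4] and then for Metropolis dynamics on exponential time scales [5, 6]. Random hopping dynamics is also understood on subexponential scales [7]. All these results concern the time spent in deep states.

Hartarsky et al. [1] looked at the other end of the landscape. They predicted the highest energy $E_{\max}(t)$ visited by the Metropolis dynamics, from the first record to saturation. Their calculation gives typical values, and it redraws the neighbours after each move, so that returns are ignored. Recent simulations find that returns remain frequent up to the longest accessible times [8]. We know of no proof of the predictions of [1], and of no result on the fluctuations of the record.

This paper improves on [1] in three ways. First, we prove the predictions for the true dynamics. Second, we reduce the error to $O(\ln N)$ at all times, and to $O(1)$ during aging. Third, we obtain limit laws for the record and for the time at which it first moves.

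Our method is to express the Laplace transform of the passage time to a high energy through two conductances of an electrical network. Several ingredients come from earlier work:

- That percolation controls a strongly disordered network is the idea of [9]. Its relevance to the REM is noted in [6].
- The detours of App. A and the averaging over trap depths in App. C are adapted from Černý and Wassmer [5], whose detours were inspired by [10].
- Second moments of oriented paths in the hypercube were used in [11].
- Mittag-Leffler laws are known for maxima of independent observations separated by independent heavy-tailed waiting times [12]. No such renewal structure is assumed here.

Section 2 defines the model. Section 3 states the results and derives them regime by regime, and Section 4 concludes. The appendices prove the estimates on the landscape.

## 2 Model

### 2.1 Random Energy Model

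The states $x\in\{-1,1\}^N$ have independent centred Gaussian energies $E_x$ of variance $N$. Fix $\beta>0$ and put
$$\tau_x=e^{-\beta E_x},\qquad Z=\sum_x\tau_x,\qquad \beta_c=\sqrt{2\ln2},\qquad \beta_i=\min(\beta,\beta_c).$$
The dynamics starts from a uniform state and jumps from $x$ to each neighbour $y\sim x$ at rate $N^{-1}\min(1,\tau_y/\tau_x)$. Let $E(t)$ be its energy, $E_{\max}(t)=\max_{t'\le t}E(t')$, and $T_h=\inf\{t:E(t)>h\}$. Thus $E_{\max}(t)\le h$ exactly when $T_h>t$.

The function $p(h)=\mathbb P(E_x\le h)$ is log-concave. For $h<0$ one has $(\ln p)'(h)\ge|h|/N$, and the two sides are equivalent when $h/\sqrt N\to-\infty$. We define the threshold energy by the percolation condition
$$Np(E_{\rm th})=1,\qquad\text{so that}\qquad E_{\rm th}=-\sqrt{2N\ln N}+o(\sqrt N).\tag{1}$$

We write $\mathbb P,\mathbb E$ for the disorder, and $P,\langle\cdot\rangle$ for the dynamics in a given disorder. A subscript indicates a fixed starting state. The joint law is $\mathbf P$, and "whp" means with $\mathbf P$-probability tending to one as $N\to\infty$.

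Times and levels are deterministic sequences in $N$. Constants $c,C$ may depend on $\beta$, and $\asymp$ means equality up to constant factors. For random quantities, $X=o(Y)$ means that $|X|\le\delta Y$ whp for each $\delta>0$.

### 2.2 Electrical network

The dynamics is reversible, with conductances and Dirichlet form
$$c_{xy}=\frac{\min(\tau_x,\tau_y)}N,\qquad \mathcal E(F)=\sum_{\{x,y\}:\,x\sim y}c_{xy}(F(x)-F(y))^2 .$$
We use the following standard facts [13, 14].

- An effective conductance increases with the edge conductances.
- It is at least $|\theta|^2/\mathcal D(\theta)\ge2|\theta|-\mathcal D(\theta)$ for any flow $\theta$ of strength $|\theta|$ and dissipation $\mathcal D(\theta)=\sum_e\theta_e^2/c_e$ (Thomson).
- For the current at unit voltage, strength and dissipation both equal the effective conductance. This current is a sum of flows along paths which follow its direction.
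- Nonnegative decreasing functions of independent variables satisfy $\mathbb E\prod_iF_i\ge\prod_i\mathbb EF_i$ (Harris).
- If $F^{(x)}$ is $F$ with the variable $E_x$ resampled, then $\operatorname{Var}F\le\sum_x\mathbb E(F-F^{(x)})_+^2$ (Efron–Stein).

## 3 Energy maxima in the REM

**Summary of the results.** For $t\ge1$ define
$$d=\frac{\ln t}\beta-E_{\rm th},\qquad a=\min\Big(\frac dN,\beta_i\Big),\qquad m=m(t)=N\left(\sqrt{(\beta-a)^2+\frac{2\ln t}N}-\beta\right).\tag{2}$$
Here $-d$ is the energy of a trap whose lifetime is about $t$. The function $m$ is continuous and increasing, with $m(1)=E_{\rm th}$, and it satisfies
$$\beta m+\frac{m^2}{2N}=\ln t-N\Big(\beta a-\frac{a^2}2\Big).\tag{3}$$
When $d\le\beta_iN$, the right side equals $\beta E_{\rm th}+d^2/2N$.

**Theorem 1 (all times).** There is $C$ such that, for any $t\ge1$, whp
$$\Big|E_{\max}(t)-\max\big\{E(0),\,\min(m(t),\beta_cN)\big\}\Big|\le C\ln N .$$

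**Theorem 2 (first record).** Let $T_{\rm rec}=\inf\{t:E(t)>E(0)\}$ and $E_1=(2\beta N\sqrt{2N\ln N})^{1/2}$. Under $\mathbf P$,
$$\sqrt{8\ln N}\,\Big(\frac{\ln T_{\rm rec}}{\beta E_1}-1\Big)$$
converges in law to a standard Gaussian.

Let $M_\alpha(z)=\sum_{k\ge0}z^k/\Gamma(1+\alpha k)$ be the Mittag-Leffler function, with $M_0(z)=1/(1-z)$.

**Theorem 3 (aging).** Suppose that $m(t)/\sqrt N\to\infty$ and $\alpha_N:=d/(\beta N)\to\alpha\in[0,\beta_i/\beta)$. Put $\nu=\beta+m/N$. There is a deterministic sequence
$$\mu=m+\frac1\nu\Big[\Big(\frac32-\alpha_N\Big)\ln N+\ln\alpha_N-\frac12\ln\ln N\Big]+O(1)\tag{4}$$
such that, for every real $\xi$,
$$P\big(E_{\max}(t)\le\mu+\xi/\nu\big)\longrightarrow M_\alpha(-e^{-\xi})\quad\text{in probability.}\tag{5}$$

The condition on $m(t)$ holds as soon as $\ln t\ge(1+\delta)\beta E_1$ for a fixed $\delta>0$. For subexponential times $\alpha=0$, and the limit is the logistic law $1/(1+e^{-\xi})$.

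**Theorem 4 (equilibrium and saturation).** For $t\ge t_4:=e^{\beta\beta_iN}$ and any $h$,
$$P\big(E_{\max}(t)\le h\big)-\exp\Big(-\frac tZ\sum_{x:\,E_x>h}\tau_x\Big)\longrightarrow0\quad\text{in probability.}\tag{6}$$

### 3.1 Basic features of the landscape

**The hub.** Define $b$ by $p(b)=N^{-1/10}$, so that $b\sim-\sqrt{N\ln N/5}$. Call $x$ *open* if $E_x\le b$. Let $G$ be the set of open states with at least $N^{9/10}/4$ open neighbours. Write $\bar F$ for the average of a function $F$ over $G$, and set $\lambda=N^{-16}e^{-\beta b}$.

**Lemma 5 (App. A).** Whp, $G$ is nonempty and every $F$ satisfies $\lambda\sum_{x\in G}(F(x)-\bar F)^2\le\mathcal E(F)/N$.

We may therefore join each state of $G$ to an extra vertex, the *hub*, by a conductance $\lambda$, with almost no effect on the network. For $s>0$ we also join each state $x$ to a *ground* vertex by a conductance $s\tau_x$. With $v$ the potential of the hub, put
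$$\mathcal E_*(F,v)=\mathcal E(F)+\lambda\sum_{x\in G}(F(x)-v)^2,$$
$$Q(F)=\mathcal E(F)+s\sum_x\tau_xF(x)^2,\qquad Q_*(F,v)=\mathcal E_*(F,v)+s\sum_x\tau_xF(x)^2 .$$

**Low energies.** The conductance from the hub to the ground is $\Phi(s)=\min_FQ_*(F,1)$. The minimiser $f$ takes values in $[0,1]$. The function $\Phi$ is concave with $\Phi(0)=0$, and $\Phi(s)\le sZ$.

Define $t_-$ by $m(t_-)=b/4$, and $t_+$ by $d(t_+)=\beta_iN-15\ln N$. By (3), $d(t_-)\ge N^{3/4}$ for large $N$.

**Proposition 6 (Apps. B and C).** There is a deterministic function $\bar\Phi$ such that, for $t_-\le t\le t_+$, we have $\Phi(1/t)/\bar\Phi(1/t)\to1$ in probability and
$$\ln\bar\Phi(1/t)=N\ln2-\beta m-m^2/2N+O(\ln N).\tag{7}$$
Under the hypotheses of Theorem 3 we also have, for each $\rho>0$,
$$\frac{\bar\Phi(\rho/t)}{\bar\Phi(1/t)}\to\rho^\alpha,\qquad \bar\Phi(1/t)\asymp2^Ne^{-\beta m-m^2/2N}\,\frac{N^{\alpha_N-2}\sqrt{\ln N}}{\alpha_N}.\tag{8}$$

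**High energies.** For $h\ge b/2$ let $A=\{x:E_x>h\}$. For $y\notin A$ put
$$k_y=\sum_{x\in A,\,x\sim y}c_{xy}\le e^{-\beta h},\qquad\text{and let}\qquad K=K(h)=\sum_{y\notin A}k_y .$$
This is the conductance of the boundary of $A$. Its mean is
$$\bar K(h)=2^Np(h)\,e^{\beta^2N/2}\big(1-p(h+\beta N)\big)\sim\frac{2^Np(h)\,e^{-\beta h-h^2/2N}}{\sqrt{2\pi N}\,(\beta+h/N)} .\tag{9}$$
Call $y\notin A$ *regular* if $E_y\le h-3\beta^{-1}\ln N$ and $y$ has a neighbour in $G$. The other states outside $A$ are *irregular*.

**Lemma 7 (App. A).** Let $h\ge b/2$.

1. If $h\le\beta_cN-5\ln N$, then $K/\bar K\to1$ in $L^2$.
2. There are $o(2^N)$ irregular states, their $k_y$ add up to $o(K)$, and $\sum_{x\in A}\tau_x=o(NK)$.
3. If $h/\sqrt N\to\infty$, then $K=(1+o(1))\sum_{x\in A}\tau_x$.

### 3.2 First passage to high energies

The next statement says that the two conductances act as a voltage divider.

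**Proposition 8.** Let $h\ge b/2$ and $0<s\le1/N$. Put $u(y)=\langle e^{-sT_h}\rangle_y$ and
$$v_0=\frac{K(h)}{K(h)+\Phi(s)} .$$
Then
$$\sum_{y\notin A}(u(y)-v_0)^2=o(2^N),\qquad\sum_{y\notin A}k_y(u(y)-v_0)^2=o(K).\tag{10}$$

*Proof.* The case $A=\emptyset$ is trivial. Otherwise the backward equation shows that $u$ minimises $Q$ among functions equal to $1$ on $A$.

*A local inequality.* For every $F$ and $v$,
$$e^{-\beta h}\sum_{y\text{ regular}}(F(y)-v)^2\le\frac{\mathcal E_*(F,v)}N .\tag{11}$$
To see this, choose for each regular $y$ a neighbour $y'\in G$. Then $c_{yy'}\ge N^2e^{-\beta h}$, and
$$(F(y)-v)^2\le2(F(y)-F(y'))^2+2(F(y')-v)^2 .$$
Each edge is chosen at most twice and each $y'$ at most $N$ times. Since $2Ne^{-\beta h}\le\lambda/N$, summing gives (11).

*Lower bound.* Put $\phi=u-\bar uf$. As $f$ is a minimiser, $Q_*(u,\bar u)=\bar u^2\Phi+Q_*(\phi,0)$. On $A$ we have $\phi\ge1-\bar u$. Apply the triangle inequality on the edges from $A$ to regular states, and then (11):
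$$(1-\bar u)\Big(\sum_{y\text{ regular}}k_y\Big)^{1/2}\le\mathcal E(\phi)^{1/2}+\Big(\sum_{y\text{ regular}}k_y\phi(y)^2\Big)^{1/2}\le(1+N^{-1/2})\,Q_*(\phi,0)^{1/2}.$$
By Lemmas 5 and 7,
$$(1+1/N)\,Q(u)\ge Q_*(u,\bar u)\ge\bar u^2\Phi+(1-\bar u)^2K-o(K).$$

*Upper bound.* Use the test function equal to $1$ on $A$ and to $v_0f$ elsewhere. Since $(1-v_0f)^2\le(1-v_0)^2+2(1-f)$,
$$Q(u)\le v_0^2\Phi+(1-v_0)^2K+2\sum_{y\notin A}k_y(1-f(y))+s\sum_{x\in A}\tau_x .$$
The last term is $o(K)$ by Lemma 7. By the same lemma, Cauchy–Schwarz and (11), the preceding sum is at most $o(K)+\sqrt{K\Phi/N}$.

*Conclusion.* For every $v$,
$$v^2\Phi+(1-v)^2K=v_0^2\Phi+(1-v_0)^2K+(K+\Phi)(v-v_0)^2 .$$
The two bounds therefore give $\bar u-v_0=o(1)$. Finally, whp $\mathcal E_*(u,\bar u)\le2Q(u)\le2Q(1_A)\le4K$, and always $K\le2^Ne^{-\beta h}$. Hence (11) with $F=u$ and $v=\bar u$ bounds the regular terms of (10). Lemma 7 bounds the irregular ones. ∎

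### 3.3 Evolution of the maximum

#### 3.3.1 Location of the record

We first extend (7) to all large times. Put $Z_*=2^Ne^{N(\beta\beta_i-\beta_i^2/2)}$. Whp all energies lie in $[-\beta_cN,\beta_cN]$. On $\{E_x\ge-\beta_cN\}$ we have $\tau_x\le e^{(\beta-\beta_i)\beta_iN}e^{-\beta_iE_x}$, so
$$\mathbb E\sum_x\tau_x1_{\{E_x\ge-\beta_cN\}}\le Z_* .\tag{12}$$
By concavity, $t\Phi(1/t)$ is nondecreasing in $t$. Using (3) and (7) at $t_+$, we find that for $t\ge t_+$, whp
$$N^{-C}Z_*\le t_+\Phi(1/t_+)\le t\Phi(1/t)\le Z\le NZ_* .\tag{13}$$
By (3), the estimate (7) thus holds whp for $\Phi(1/t)$ itself, for any $t\ge t_-$.

Now let $t\ge t_-$ and $s=1/t$, and compare (7) with (9). For a large constant $C$, we have in probability
$$v_0\to0\ \text{ if }\ h\ge m+C\ln N,\qquad v_0\to1\ \text{ if }\ h=\min(m,\beta_cN)-C\ln N.\tag{14}$$
The first limit uses Markov's inequality for $K$, and the second uses Lemma 7(1). Moreover $P_y(T_h\le t)\le e\,u(y)$ and $P_y(T_h>t)\le2(1-u(y))$. Proposition 8 then gives
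$$\mathbf P\big(E(0)\le m+C\ln N+1<E_{\max}(t)\big)\to0,\qquad \mathbf P\big(E_{\max}(t)\le\min(m,\beta_cN)-C\ln N\big)\to0.\tag{15}$$

#### 3.3.2 Initial condition and first record

We next show that, for $t\ge t_-$,
$$\mathbf P\big(E(0)>m+C\ln N+1,\ T_{\rm rec}\le t\big)\to0.\tag{16}$$
Fix $M$. It suffices to show that $\mathbf P(T_{\rm rec}\le t\mid h<E(0)\le h+1)\to0$ along every sequence $h\ge m+C\ln N$ with $|h|\le M\sqrt N$. Let $W=\{x:h<E_x\le h+1\}$.

Under this conditioning, whp the initial state has at least $c_MN$ neighbours outside $A$, each chosen at rate $1/N$. The total rate towards its neighbours in $A$ has mean $O(N^{-1/2})$. So whp the first jump leaves $A$, and no given destination has probability above $1/(c_MN)$. A record then requires a return to $A$.

For $x\in W$ and a neighbour $y\notin A$ we have $1/N\le e^{\beta(h+1)}c_{xy}$. The conditional probability is therefore at most
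$$o(1)+\frac{C_M\,e^{\beta h}}{\mathbb E|W|}\ \mathbb E\sum_{y\notin A}k_yu(y).$$
By (10), (14) and Lemma 7(1), the last expectation is $o(\bar K)$. By (9), $e^{\beta h}\bar K\le C_M\mathbb E|W|$. This proves (16).

*Proof of Theorem 1.* For $t\ge t_-$, combine (15) and (16) with the fact that whp $E(0)\le E_{\max}(t)\le\beta_cN$. For $t<t_-$, note that whp $E(0)>b/4+C\ln N+1$. Then (16) at $t_-$ shows that whp $E_{\max}(t)=E(0)>m(t)$. ∎

*Proof of Theorem 2.* Choose $t$ with $m(t)=\zeta\sqrt N$, where $\zeta$ is fixed. The probability that $E(0)$ is within $O(\ln N)$ of $m(t)$ tends to zero. So (15) and (16) give $\mathbf P(T_{\rm rec}\le t)=p(\zeta\sqrt N)+o(1)$. By (3) and (1),
$$d^2=2\beta N(\zeta\sqrt N-E_{\rm th})+\zeta^2N=E_1^2\Big(1+\frac{\zeta+o(1)}{\sqrt{2\ln N}}\Big).$$
Hence $\ln t=\beta(d+E_{\rm th})=\beta E_1\big(1+(\zeta+o(1))/\sqrt{8\ln N}\big)$, which is the claim. ∎

#### 3.3.3 Aging

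*Proof of Theorem 3.* Define
$$\mu=m+\frac1\nu\ln\frac{\bar K(m)}{\bar\Phi(1/t)} .$$
Equations (8) and (9) give (4). By (9), $\bar K(m+\delta)\sim e^{-\nu\delta}\bar K(m)$ for $\delta=O(\ln N)$. Thus $h=\mu+\xi/\nu$ satisfies $\bar K(h)\sim e^{-\xi}\bar\Phi(1/t)$.

Lemma 7(1) applies, since $m/N\to\beta(\sqrt{1+\alpha^2}-1)<\beta_c$. Also $t/\rho\in[t_-,t_+]$ for fixed $\rho$ and large $N$, and $|A|=o(2^N)$. Propositions 6 and 8 now yield
$$\big\langle e^{-\rho T_h/t}\big\rangle\longrightarrow\frac1{1+e^\xi\rho^\alpha}\quad\text{in probability.}$$
Every subsequence has a further subsequence along which this holds almost surely for all rational $\rho>0$. Along it we apply the extended continuity theorem [15]: convergence of Laplace transforms on $(0,\infty)$ implies convergence of the distribution functions at continuity points of the limit, which may be defective.

For $\alpha>0$ the limit law is continuous, with tail $r\mapsto M_\alpha(-e^{-\xi}r^\alpha)$. Indeed, this tail has Laplace transform $\rho^{\alpha-1}/(\rho^\alpha+e^{-\xi})$. For $\alpha=0$ the limit is an atom of mass $1/(1+e^\xi)$ at zero. In both cases $P(T_h>t)\to M_\alpha(-e^{-\xi})$. ∎

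#### 3.3.4 Equilibrium and saturation

*Proof of Theorem 4.* We have $m(t_4)=N(\sqrt{\beta^2+\beta_i^2}-\beta)\in(0,\beta_cN)$. If $h\le m(t_4)/2$, both terms of (6) tend to zero, by Theorem 1, Lemma 7(1) and (13). So assume $h\ge m(t_4)/2$.

Let $s=\rho/t$. Deleting all edges of the hypercube gives
$$sZ\ge\Phi(s)\ge\sum_{x\in G}\frac{\lambda s\tau_x}{\lambda+s\tau_x}\ge\frac s{1+1/N}\sum_{x\in G,\ s\tau_x\le\lambda/N}\tau_x .$$
The states missing from the last sum have total weight $o(Z)$. They are of three kinds.

- States which are not open weigh at most $2^Ne^{-\beta b}$. This is $o(Z)$ by (13).
- A state has fewer than $N^{9/10}/4$ open neighbours with probability at most $e^{-cN^{9/10}}$, independently of its energy. Such states weigh $o(Z)$ by (12) and (13).
- If $s\tau_x>\lambda/N$, then $E_x<-\beta_iN-|b|/2$. For $\beta\ge\beta_c$, whp there is no such state. For $\beta<\beta_c$ their mean weight is $p(-|b|/2)\,\mathbb EZ=o(\mathbb EZ)$, and $Z/\mathbb EZ\to1$ in probability [16].

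Hence $\Phi(\rho/t)=(1+o(1))\rho Z/t$. Put $R=tZ^{-1}\sum_{x\in A}\tau_x$. Proposition 8 and Lemma 7(3) give
$$\big\langle e^{-\rho T_h/t}\big\rangle=\frac R{R+\rho}+o(1).$$
Pass to a subsequence with almost sure convergence, as before. For each realisation, apply the continuity theorem along any further subsequence on which $R$ converges in $[0,\infty]$. This gives $P(T_h>t)-e^{-R}\to0$. ∎

For $\sqrt N\ll h\le\beta_cN-5\ln N$, the sum in (6) is equivalent to $\bar K(h)$. The record then has a Gumbel law, whose location depends on the disorder only through $Z$. If also $\beta<\beta_c$, the exponent is equivalent to $t(1-p(h+\beta N))$. In that range $E_{\max}(t)+\beta N$ behaves as the largest of $t$ independent energies. Near saturation only finitely many states contribute to the sum, and (6) still holds.

### 3.4 Remarks

The regimes are collected below.

| Regime | Times | $E_{\max}(t)$ | Fluctuations |
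|---|---|---|---|
| Initial | $t<T_{\rm rec}$ | $E(0)$ | Gaussian $\ln T_{\rm rec}$ |
| Subexponential aging | $(1+\delta)\beta E_1\le\ln t\ll N$ | Eq. (4) | logistic |
| Exponential aging | $\ln t\sim\alpha\beta^2N$, $0<\alpha<\beta_i/\beta$ | Eq. (4) | Mittag-Leffler |
| Equilibrium | $t\ge t_4$, $m\le(1-\delta)\beta_cN$ | $m+O(\ln N)$ | Gumbel, given $Z$ |
| Saturation | $m\ge\beta_cN$ | $\beta_cN+O(\ln N)$ | Eq. (6) |

Expanding (2) recovers the last column of Table 1 in [1]. Theorem 1 also decides the corrections. At exponential aging times, the main aging formula of [1] lies below $m(t)$ by an amount of order $\sqrt{N\ln N}$.

The main-order aging formula in App. B of [1] is closer. It equals (2) with $E_{\rm th}$ replaced by the mean energy of the lowest neighbour of a state. These two thresholds differ by an amount of order $\sqrt{N/\ln N}$, and so do the resulting records. It is therefore the percolation threshold (1) that the dynamics selects.

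## 4 Conclusions

The maximum-energy record of the REM is set by the ratio of two conductances, one into the high states and one into the traps. This gives the record at all times up to $O(\ln N)$. It also gives the fluctuations, which move from a logistic to a Gumbel law as the system ages.

Some questions remain open. We have not evaluated the bounded term in (4). In the crossover just before $t_4$, where $\ln t=\beta\beta_iN-o(N)$, we have Theorem 1 but no limit law. Our proofs use the independence of the energies, and do not address the numerical findings of [1] on the $p$-spin model.

## A Low and high level sets

Write $x^i$, $x^{ij}$, and so on for $x$ with the indicated spins flipped.

**Proof of Lemma 5.** Split the directions into three nearly equal sets $I_1,I_2,I_3$. For $i\in I_1$ and $j\in I_2$, consider the event that $x^{ij}$ is open and that at least $N^{9/10}/4$ of the states $x^{ijk}$, $k\in I_3$, are open. These events are independent, and each has probability at least $N^{-1/10}/2$. All of them fail with probability at most $e^{-cN^{19/10}}$. So whp every state is within distance 2 of $G$.

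Next take $x\ne y$ at distance $r\le5$, with a geodesic $x=z_0,\dots,z_r=y$. Condition on the energies of $x$, $y$ and their neighbours, and suppose $x,y\in G$. Choose disjoint sets $J_1,J_2$ of at least $N^{9/10}/10$ directions each, not used by the geodesic, such that $x^i$ and $y^j$ are open for $i\in J_1$ and $j\in J_2$. Consider the paths
$$x,\ x^i,\ z_0^{ij},\dots,z_r^{ij},\ y^j,\ y .$$
Their middle parts are disjoint and independent of the conditioning. Each is open with probability at least $N^{-6/10}$. All fail with probability at most $e^{-N^{6/5}/100}$. So whp every such pair in $G$ is joined by an open path of length at most 9.

Let $\pi(x)$ be a nearest point of $G$ to $x$. The Poincaré inequality of the hypercube, applied to $F\circ\pi$, gives
$$\sum_{x\in G}(F(x)-\bar F)^2\le\frac12\sum_{\{x,y\}:\,x\sim y}\big(F(\pi(x))-F(\pi(y))\big)^2 .$$
Expand each difference along its open path and use Cauchy–Schwarz. An edge is used at most $N^{13}$ times, and its conductance is at least $e^{-\beta b}/N$. The right side is thus at most $N^{15}e^{\beta b}\mathcal E(F)$. ∎

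**Proof of Lemma 7.** Repeat the first argument above with two sets of directions. It shows that a given state has no neighbour in $G$ with probability at most $e^{-cN^{9/10}}$. This remains true given its energy and that of one neighbour. Also, since $h\ge b/2$,
$$\frac{p(h)-p(h-3\beta^{-1}\ln N)}{p(h)}=O\big(N^{-1/2}\ln^{3/2}N\big).$$
So the mean number of irregular states is $o(2^N)$, and their mean contribution to $K$ is $o(\bar K)$.

Suppose $h\le\beta_cN-5\ln N$. Write $K$ as a sum over $x$ of the conductance from $x$ to $A^c$, counted when $x\in A$. Each term lies in $[0,e^{-\beta h}]$ and is independent of all but at most $N^2$ terms. Hence $\operatorname{Var}K\le N^2e^{-\beta h}\bar K$. By (9), $e^{\beta h}\bar K\ge N^4$, which proves item 1. Items 2 and 3 follow from Markov's inequality, since $K\le\sum_{x\in A}\tau_x$ and
$$\mathbb E\sum_{x\in A}\tau_x=\bar K/p(h)\le N^{1/10}\bar K .$$

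If $h>\beta_cN-5\ln N$, then $\mathbb E|A|\le N^6$. A union bound shows that whp every neighbour of a state of $A$ is regular. Then $K=\sum_{x\in A}\tau_x$, and the remaining claims follow. ∎

## B Conductance of a deep trap

Put
$$\kappa=e^{-\beta E_{\rm th}},\qquad\kappa_0=\kappa/N,\qquad\Lambda=N^{10}\kappa,\qquad\varepsilon=\beta^{-1}(\ln p)'(E_{\rm th})\asymp\sqrt{\ln N/N}.$$
Note that $1\le\lambda\le e^{-\sqrt N}\kappa_0$. Call $x$ *deep* if $\tau_x\ge\Lambda$. This has probability $(1+o(1))/N$.

The *capped* network uses $\hat\tau=\min(\tau,\Lambda)$ in place of $\tau$ on the edges of the hypercube. Let $\mathcal C_x\le2\Lambda$ be the conductance from $x$ to the hub in this network, without the ground. Let $\mathcal C$ have the law of $\mathcal C_x$ given that $x$ is deep.

**Lemma 9.** We have $\mathbb E\min(\mathcal C/\kappa_0,1)\ge c\varepsilon$. For fixed $\eta_0\in(0,1]$, we have $\mathbb E(\mathcal C/\kappa_0)^\eta\le C_{\eta_0}\varepsilon$ for all $\eta\in[\eta_0,1]$.

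### B.1 Lower bound

We build a flow along paths whose allowed energy rises slowly above the threshold. Let $L=\lceil N^{3/4}\rceil$ and $y_k=k\sqrt{\ln N/N}$. For $1\le k\le L$ define
$$p_k=p(\ell_k)=\frac{N^{k/N}}{N-k+1},\qquad n_k=\prod_{j\le k}N^{j/N}\ge e^{y_k^2/2},$$
and put $\ell_0=E_{\rm th}$ and $n_0=1$. We have $1\le Np_k\le e^{2k\ln N/N}\le2$, and $(\ln p)'\ge\sqrt{\ln N/N}$ on $[E_{\rm th},\ell_L]$. Hence $E_{\rm th}\le\ell_k\le E_{\rm th}+2y_k<b$.

Let $\omega$ be a uniform path from the deep state $x$ which flips $L$ distinct spins. Give it the weight
$$w(\omega)=\prod_{k=1}^Lp_k^{-1}1_{\{E_{\omega_k}\le\ell_k\}} .$$
If $\omega_L\in G$, send a flow $w(\omega)$ along $\omega$ and then to the hub. Let $\theta$ be the average of these flows over $\omega$. The $N-L$ neighbours of $\omega_L$ farther from $x$ are independent of $w(\omega)$, so $\mathbb E|\theta|\ge1/2$.

Let $J(z)$ be the average over $\omega$ of $w(\omega)1_{\{z\in\omega\}}$. It bounds the flow through $z$. An edge $zz'$ has resistance at most $N(1/\hat\tau_z+1/\hat\tau_{z'})$. With $|z|$ the distance to $x$, we get
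$$\mathcal D(\theta)\le2N\sum_z\frac{J(z)^2}{\hat\tau_z}+\frac1\lambda\sum_{|z|=L}J(z)^2 .$$

For $|z|=k\ge1$, $J(z)$ depends on $E_z$ only through the factor $1_{\{E_z\le\ell_k\}}$. Also
$$\mathbb E[e^{\beta E_z}\mid E_z\le\ell_k]\le\beta^{-1}(\ln p)'(\ell_k)\,e^{\beta\ell_k}\le\varepsilon e^{\beta\ell_k}.$$
Since $1/\hat\tau_z\le1/\Lambda+e^{\beta E_z}$, it follows that
$$\mathbb E\big[J(z)^2/\hat\tau_z\big]\le2\varepsilon\kappa^{-1}e^{2\beta y_k}\,\mathbb EJ(z)^2 .\tag{17}$$
This also holds for $k=0$, because $\hat\tau_x=\Lambda$.

For two paths, $\mathbb E[w(\omega)w(\omega')]$ is the product of $p_j^{-1}$ over the steps $j\ge1$ at which they meet. Two independent paths which meet at step $i$ meet at step $k>i$ with probability $\binom{N-i}{k-i}^{-1}$. Define $R(i,i)=1$ and
$$R(i,k)=\sum_{j=1}^{k-i}R(i,k-j)\,p_k^{-1}\binom{N-k+j}{j}^{-1}.$$
The term $j=1$ equals $R(i,k-1)\,n_{k-1}/n_k$. For the other terms use $p_k^{-1}\le N$ and $n_k/n_{k-j}\le2^j$. Then $r_k=R(i,k)\,n_k/n_i$ satisfies
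$$r_k\le r_{k-1}+\Big(\max_{i\le l<k}r_l\Big)\sum_{j=2}^L\frac{2^jN}{\binom{N-L}j}\le\Big(1+\frac CN\Big)\max_{i\le l<k}r_l .$$
Hence $R(i,k)\le2n_i/n_k$. Summing over the possible sets of meeting steps gives
$$\sum_{|z|=k}\mathbb EJ(z)^2\le R(0,k)\sum_{k'=k}^LR(k,k')\le\sum_{k'=k}^L\frac4{n_{k'}}\le\frac C\varepsilon e^{-y_k^2/2}.\tag{18}$$

Taking $k=0$ gives $\mathbb E|\theta|^2\le C/\varepsilon$. We have $\sum_ke^{2\beta y_k-y_k^2/2}\le C/\varepsilon$ and $y_L^2\gg\ln\kappa$. So (17) and (18) give $\mathbb E\mathcal D(\theta)\le C/(\varepsilon\kappa_0)$. By Thomson's principle and Cauchy–Schwarz,
$$\mathbb E\min(\mathcal C/\kappa_0,1)\ge\mathbb E\frac{|\theta|^2}{\kappa_0\mathcal D(\theta)+|\theta|^2}\ge\frac{(\mathbb E|\theta|)^2}{\kappa_0\mathbb E\mathcal D(\theta)+\mathbb E|\theta|^2}\ge c\varepsilon .$$

### B.2 Upper bound

Join *every* state to the hub by a conductance $\lambda$, and replace $\hat\tau_x$ by $\Lambda$. Call the resulting conductance from $x$ to the hub $\kappa_0Y_x$. The variable $Y_x$ is bounded, independent of $\tau_x$, and increasing in all the other weights. Its law does not depend on $x$, and it dominates that of $\mathcal C/\kappa_0$.

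Put $x$ at potential 1 and the hub at 0. The current from $x$ to a neighbour $y$ is nonnegative and at most $\tau_y/N$. It is also at most $\kappa_0Y_y$. Indeed, delete $x$ and inject the same currents at its neighbours. The current injected at $y$ alone raises the potential there by at least that current divided by $\kappa_0Y_y$, and the potential is at most 1. With $\lambda'=\lambda/\kappa_0$, we obtain
$$Y_x\le\lambda'+\sum_{y\sim x}\min(\tau_y/\kappa,\,Y_y).\tag{19}$$

Let $H(w)=\mathbb P(Y_x>w)$. Log-concavity of $p$ gives $N\mathbb P(\tau_y/\kappa>w)\le w^{-\varepsilon}$ for all $w>0$. Fix $\gamma=\eta_0/4$. For $1\le q\le N^{1/\gamma}$ define
$$\mathcal L=\mathbb E[1-e^{-qY_x}]=\int_0^\infty qe^{-qw}H(w)\,dw,$$
$$B=N\,\mathbb E\big[1-e^{-q\min(\tau_y/\kappa,Y_y)}\big]\le\int_0^\infty qe^{-qw}w^{-\varepsilon}H(w)\,dw\le2 .$$
Harris' inequality and (19) give $1-\mathcal L\ge e^{-q\lambda'}(1-B/N)^N$. Taking logarithms,
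$$\mathcal L+\mathcal L^2/2\le q\lambda'+B+4/N .$$
For large $N$ we have $q\lambda'+4/N\le\varepsilon^2$. Therefore
$$\frac{\mathcal L^2}2\le\varepsilon^2+\int_0^1qe^{-qw}(w^{-\varepsilon}-1)H(w)\,dw .$$

Let $S$ be the least number $\ge1$ such that $H(w)\le S\varepsilon w^{-\gamma}$ on $(0,1]$. On this interval $w^{-\varepsilon}-1\le C\varepsilon w^{-\gamma}$. So the last inequality gives $\mathcal L^2\le CS\varepsilon^2q^{2\gamma}$, and
$$H(1/q)\le2\mathcal L\le C\sqrt S\,\varepsilon q^\gamma .$$
For $q>N^{1/\gamma}$ this bound on $H(1/q)$ is trivial. Thus $S\le C\sqrt S$, that is,
$$H(w)\le C\varepsilon w^{-\gamma}\qquad(0<w\le1).\tag{20}$$

Finally, take expectations in (19) to get $\int_0^\infty H\le\lambda'+\int_0^\infty w^{-\varepsilon}H$. By (20),
$$\int_1^\infty(1-w^{-\varepsilon})H(w)\,dw\le\lambda'+\int_0^1(w^{-\varepsilon}-1)H(w)\,dw\le C\varepsilon^2 .$$
Since $1-w^{-\varepsilon}\ge\varepsilon/2$ for $w\ge e$, this and (20) give $\mathbb EY_x\le C\varepsilon$. Hence
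$$\mathbb EY_x^\eta\le\mathbb EY_x+\int_0^1\eta_0w^{\eta_0-1}H(w)\,dw\le C\varepsilon .\qquad∎$$

## C Conductance to the ground

We prove Proposition 6. Let $s=1/t$ with $t_-\le t\le t_+$. Let $\hat\Phi\le\Phi$ be the conductance from hub to ground in the capped network, the ground edges $s\tau_x$ being unchanged. Define
$$\psi_s(r)=\mathbb E\frac{s\tau_x\,r}{s\tau_x+r}\quad(r\ge0),\qquad\bar\Phi(s)=2^N\,\mathbb E\psi_s(\mathcal C).$$

### C.1 Order of magnitude

The function $\psi_s$ is increasing and concave, and $\psi_s(\kappa_0)\ge\kappa_0p(-d)/2$. So Lemma 9 gives
$$\bar\Phi(s)\ge c\varepsilon2^N\psi_s(\kappa_0)\ge cN^{-2}\,2^N\kappa e^{-d^2/2N}.\tag{21}$$
Put $\alpha_N=d/(\beta N)\le1$ and note that $s=\kappa e^{-\beta d}$. Then
$$\psi_s(2\Lambda)\le(2\Lambda)^{1-\alpha_N}\,\mathbb E(s\tau_x)^{\alpha_N}\le2\Lambda e^{-d^2/2N}.\tag{22}$$
By (3), $\kappa e^{-d^2/2N}=e^{-\beta m-m^2/2N}$. This proves (7).

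### C.2 Capping has no effect

We have $Np(E_{\rm th}-1)\le1-N^{-1/2}$. The cluster of a given state in $\{E_x\le E_{\rm th}-1\}$ has more than $N^3$ states with probability at most
$$\mathbb P\big(\mathrm{Bin}(N^4,p(E_{\rm th}-1))\ge N^3\big)\le e^{-N^2/2}.$$
So whp all these clusters have at most $N^3$ states.

Let $\theta$ be the unit-voltage current in the uncapped network. A capped edge $e$ lies inside a cluster. Every path of $\theta$ through $e$ enters that cluster by a boundary edge or a hub edge. These entry edges have total conductance at most $2e^\beta N^3\kappa$. By Cauchy–Schwarz, $\theta_e^2$ is at most $2e^\beta N^3\kappa$ times their dissipation.

A cluster contains at most $N^4$ capped edges, each of resistance $N/\Lambda$. Different clusters have disjoint entry edges. Capping therefore increases $\mathcal D(\theta)$ by at most $2e^\beta N^{-2}\Phi$. Thomson's principle gives $\hat\Phi=(1+o(1))\Phi$.

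### C.3 Mean

Put $w_x=s\tau_x\mathcal C_x/(s\tau_x+\mathcal C_x)$, and let $D$ be the set of deep states in $G$. If $G$ is empty, all quantities below vanish. Otherwise let $g$ be the Green function of the capped network without ground edges, with the hub at potential zero. Then $g(x,x)=1/\mathcal C_x$ and $\sum_{y\in G}g(x,y)=1/\lambda$.

Let $j_x\ge0$ be the current from $x$ to the ground in the problem defining $\hat\Phi$. The potential at $x$ is $j_x/(s\tau_x)=1-\sum_yg(x,y)j_y$. Equivalently,
$$j_x=w_x\Big(1-\sum_{y\ne x}g(x,y)j_y\Big)\le w_x .$$
The same identity holds when only the ground edges of $D$ are kept, which lowers the conductance. Thus
$$\sum_{x\in D}w_x-\sum_{x\ne y\in D}w_x\,g(x,y)\,w_y\ \le\ \hat\Phi\ \le\ \sum_xw_x .\tag{23}$$

Condition on all the $\hat\tau_x$. This fixes $D$, $g$ and the $\mathcal C_x$, and leaves the weights of the deep states independent. For deep $y$, the conditional mean of $w_y$ is at most $2N\psi_s(2\Lambda)$. The mean of the double sum in (23), divided by the mean of $\sum_{x\in D}w_x$, is therefore at most
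$$\frac{2N\psi_s(2\Lambda)}\lambda\le4N^{27}e^{\beta(b-m)}\to0 .$$
Here we used (22) and $m\ge b/4$.

Both single sums in (23) have mean
$$\bar\Phi(s)+O(2^Ns\Lambda)+O\big(2^Ne^{-cN^{9/10}}\psi_s(2\Lambda)\big).$$
The first error accounts for weights below $\Lambda$, and the second for deep states outside $G$. Both are $o(\bar\Phi)$ by (21) and (22), since $N^{3/4}\le d\le\beta N$ and $\ln\kappa=O(\sqrt{N\ln N})$. Hence $\mathbb E\hat\Phi\sim\bar\Phi(s)$.

### C.4 Concentration

Let $\theta$ now be the unit-voltage current in the capped network. Let $I_x$ be the sum of $|\theta_e|$ over the hypercube edges at $x$ and the hub edges at $x$ and at its neighbours.

Resampling $E_x$ changes only these edges and the ground edge at $x$. Delete all paths of $\theta$ which use one of them. What remains is a flow on unchanged edges, of strength at least $\hat\Phi-I_x$ and dissipation at most $\hat\Phi$. Thomson's principle gives $\hat\Phi^{(x)}\ge\hat\Phi-2I_x$.

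Each $I_x$ involves at most $2N+1$ edges, of conductance at most $\Lambda/N$. Each edge appears in at most $N+1$ of the $I_x$. So $\sum_xI_x^2\le4N\Lambda\hat\Phi$, and the Efron–Stein inequality gives
$$\operatorname{Var}\hat\Phi\le16N\Lambda\,\mathbb E\hat\Phi .$$
Since $d\le\beta_cN-15\ln N$, (21) implies $\bar\Phi(s)\ge cN^{15}\kappa\gg N\Lambda$. With C.2 and C.3, this proves that $\Phi(s)/\bar\Phi(s)\to1$ in probability.

### C.5 Aging regime

Assume the hypotheses of Theorem 3. Let $V$ be a logistic variable, so that $\mathbb P(V>z)=1/(1+e^z)$. Let $\chi(z)=\mathbb P(\ln\tau_x>z)=p(-z/\beta)$. Then
$$\psi_s(r)=r\,\mathbb E\,\chi\big(\ln(r/s)-V\big).$$
For $z=\ln(tr)$ with $r\in[\lambda,2\Lambda]$, the slope $\alpha'=-(\ln\chi)'(z)$ tends to $\alpha<1$, uniformly in $r$. Log-concavity gives $\chi(z-v)\le\chi(z)e^{\alpha'v}$ for all real $v$. By dominated convergence, uniformly in such $r$,
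$$\psi_{\rho s}(r)\sim\rho^\alpha\,r\,\chi(\ln(tr))\,\mathbb Ee^{\alpha V}.$$
The event $\mathcal C<\lambda$ requires $x\notin G$, so its contribution is negligible as in C.3. This proves the first part of (8).

Now take $z_0=\ln(t\kappa_0)$, with its slope $\alpha'$. The same inequality gives, for every $r>0$,
$$\psi_s(r)\le C\kappa_0\chi(z_0)\,(r/\kappa_0)^{1-\alpha'},$$
while $\psi_s(\kappa_0)\ge\kappa_0\chi(z_0)/2$. Lemma 9 and the first inequality of (21) yield $\bar\Phi(s)\asymp2^N\varepsilon\kappa_0\chi(z_0)$. Finally,
$$\chi(z_0)=p\big(-d+\beta^{-1}\ln N\big)\asymp\frac{N^{\alpha_N}e^{-d^2/2N}}{\alpha_N\sqrt N},$$
which gives the second part of (8). ∎
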